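# A SHORT PROOF OF WATT'S WEIGHTED SPECTRAL LARGE SIEVE INEQUALITY FOR HECKE CONGRUENCE SUBGROUPS OF $SL(2,\mathbb Z[i])$

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Watt's bound for the mean square, over the level and the exceptional spectrum, of a linear form in Fourier coefficients of cusp forms whose weights are a multiplicative convolution of two smooth functions. The proof uses no Kuznetsov-type sum formula and assumes no spectral large sieve inequality. An energy estimate for the wave equation replaces both, and an argument with Hecke operators replaces Watt's estimation of a five-fold sum of Kloosterman sums. The result is slightly stronger than the original, in that only one of the two functions need be smooth.

**Mathematics Subject Classification:** 11F30, 11F72, 11L05, 11N35.

**Contents**

Outline of Results and Methods

1. Definitions and Statements of the Results
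2. Upper and Lower Bounds for the Norm of a Poincaré Series
3. Raising and Swapping the Level
4. A Bound for Levels of Small Modulus
5. The Proof of Theorem 1

References

## Outline of Results and Methods

Deshouillers and Iwaniec [2] showed that averaging over the level reduces the effect of exceptional eigenvalues on sums of Kloosterman sums. Watt [16, Theorem 2] obtained a further saving for coefficients of the shape

$$a_n=\sum_{hk=n}\alpha(h)\beta(k),\tag{0.1}$$

with $\alpha$ and $\beta$ smooth. The analogue over $\mathbb Z[i]$ is [17, Theorem 9]. It is the principal result of that paper, and it underlies the work on Hecke zeta-functions in [19]. We prove it here as a corollary of our Theorem 1.

The proof in [17] starts from Lokvenec-Guleska's sum formula [11] and the spectral large sieve inequality of [18]. It requires upper and lower bounds for Bessel transforms [17, §2]. Its central step [17, §§5–6] is a bound for a sum of Kloosterman sums $S(hk,\ell;pq)$ over all five variables, obtained by two Poisson summations, reciprocity and Huxley's large sieve.

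Over $\mathbb Z$, the method of [2] has since been optimised by Lichtman [10] and extended to other coefficients by Pascadi [12, 14], who also applies Watt's theorem in [13]. Grimmelt and Merikoski [5] have shown how an automorphic kernel can take the place of the sum formula and the large sieve in related counting problems. We know of no later proof of [17, Theorem 9].

Let $\alpha$ and $\beta$ have lengths $H$ and $K$, and put $N=HK$. Write $M(Q,X)$ for the mean square in question, summed over levels of norm at most $Q$, weighted by $X^{\nu}$ and divided by $N$. Up to arbitrarily small powers of the parameters, we prove that

$$M(Q,X)\ll M(L,X)+Q+L+N\qquad(L=NX/Q)\tag{0.2}$$

and

$$M(K,K)\ll N.\tag{0.3}$$

A bounded number of applications of (0.2), ending in (0.3), then gives the theorem.

There are two simplifications. The first is that (0.2) follows from computing the norm of a compactly supported Poincaré series in two ways. As its support moves towards the boundary, the series satisfies the wave equation up to an integrable error. The energy of its non-exceptional part therefore stays bounded, and that part never has to be expanded spectrally.

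The second is to descend to levels of norm $K$ before using the factorisation (0.1). The critical estimate in [17] is made at levels of norm at least $N$, where cancellation is needed in both $h$ and $k$. The bound (0.3) needs no cancellation in $h$, so that variable can be removed with Hecke operators. What remains is a single smooth sum, for which the divisor bound suffices.

Several of the ideas are borrowed.

- The swapping of levels and its iteration are due to Deshouillers and Iwaniec [2, §8]. The raising of the level, and the choice of parameters in the iteration, follow Watt [17, §§4, 7, 8].
- Inner products of Poincaré series were used in this way by Selberg [15] and by Goldfeld and Sarnak [4]. Our wave equation is a form of Selberg's recursion, and the energy is that of Lax and Phillips [9].
- Lemma 4.1 is the Gaussian version of a known count: see [2, §8], [12, §2.2] and [14].
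- Hecke operators are extracted from Fourier coefficients in [1], among other places. The use of a high power in Lemma 4.2 adapts Iwaniec's method [6] for bounding Hecke eigenvalues on average.

## §1. Definitions and Statements of the Results

### §1.1. Exceptional Cusp Forms and Hecke Operators

Let $\mathfrak O=\mathbb Z[i]$ and $\mathrm e[z]=\exp(2\pi i\,\mathrm{Re}\,z)$. For $0\ne q\in\mathfrak O$, let $\Gamma_0(q)$ be the group of matrices in $SL(2,\mathfrak O)$ whose lower left entry is divisible by $q$. It acts on $\mathbb H=\{(z,r):z=x+iy\in\mathbb C,\ r>0\}$, preserving the measure $r^{-3}\,dx\,dy\,dr$ and the operator

$$\Delta=r^2(\partial_x^2+\partial_y^2)+(r\partial_r-1)^2-1.\tag{1.1}$$

We need three standard facts about automorphic forms.

**(i) The spectral decomposition** ([3, Chapters 3, 4 and 6], [11, Chapter 8]). There is a $\Delta$-invariant orthogonal decomposition

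$$L^2(\Gamma_0(q)\backslash\mathbb H)=\mathbb C\oplus\mathcal E_q\oplus\mathcal T_q,$$

with $-\Delta\ge1$ on $\mathcal T_q$. The space $\mathcal E_q$ has a finite orthonormal basis $\mathcal B_q$ of cusp forms $f$ satisfying $-\Delta f=(1-\nu_f^2)f$, where $0<\nu_f<1$. Each has an expansion

$$f(z,r)=\sum_{n\ne0}\rho_f(n)\,rK_{\nu_f}(2\pi|n|r)\,\mathrm e[nz].\tag{1.2}$$

We extend $f\mapsto\rho_f(n)$ linearly to $\mathcal E_q$. Since $\mathrm{diag}(i,-i)\in\Gamma_0(q)$, we have $\rho_f(-n)=\rho_f(n)$.

**(ii) The spectral gap.** Let $\vartheta$ be the supremum of the $\nu_f$ over all levels, or $0$ if every $\mathcal E_q$ is trivial. Then $\vartheta\le2/9$, by Kim and Shahidi [7, 8]. We use only that $\vartheta\le1/2$.

**(iii) Hecke operators.** For $0\ne h\in\mathfrak O$, let $\mathcal M_h$ be the set of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $\mathfrak O$ with determinant $h$, $q\mid c$ and $(a,q)=1$. Put

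$$T_hf=|h|^{-1}\sum_{g\in\Gamma_0(q)\backslash\mathcal M_h}f\circ g.$$

This operator preserves each eigenspace of $\Delta$ in $\mathcal E_q$. Upper triangular coset representatives give

$$\rho_{T_hf}(k)=\sum_{(d)\mid(h,k),\ (d,q)=1}\rho_f(hk/d^2),\tag{1.3}$$

where $(d)$ runs over ideals. The $T_h$ with $(h,q)=1$ commute with one another. They are self-adjoint, since $\mathcal M_h$ is then stable under $g\mapsto hg^{-1}$.

If every prime factor of $m$ divides $q$, which we write as $m\mid q^\infty$, then there are $|m|^2$ cosets. In that case

$$\rho_{T_mf}(k)=\rho_f(mk)\qquad\text{and}\qquad\|T_m\|\le|m|.\tag{1.4}$$

### §1.2. Results on Sums over Exceptional Eigenvalues

For a finitely supported sequence $b=(b_n)_{0\ne n\in\mathfrak O}$, and for $t\in\mathbb R$ and $Q,X>0$, put $b^t_n=b_n|n|^{2it}$ and

$$\sigma_q(b;X)=\sum_{f\in\mathcal B_q}X^{\nu_f}\Bigl|\sum_nb_n\rho_f(n)\Bigr|^2,\qquad\mathcal S(b;Q,X)=\sum_{0<|q|^2\le Q}\sigma_q(b;X).$$

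These sums do not depend on the choice of the bases $\mathcal B_q$.

**Theorem 1.** *Let $H,K\ge1\ge\delta>0$ and $N=HK$. Let $\alpha:\mathfrak O\to\mathbb C$ be supported in $H/2\le|h|^2\le H$, with $\alpha(h)\ll1$. Let $\beta:\mathbb C\to\mathbb C$ be smooth and supported in $K/2\le|z|^2\le K$, with*

$$(\delta|z|)^{j+k}\,\partial_x^j\partial_y^k\beta(z)\ll1\qquad(j+k\le3).\tag{1.5}$$

*Define $a_n$ by (0.1). Then, for $Q,X\ge1$, $t\in\mathbb R$ and $\varepsilon>0$,*

$$\mathcal S(a^t;Q,X)\ll_\varepsilon(\delta^{-1}+|t|)^5\left(\Bigl(1+\frac{XN}{Q^2}\Bigr)^{\vartheta}Q+\Bigl(1+\frac XK\Bigr)^{\vartheta}N\right)Q^\varepsilon N^{1+\varepsilon}.\tag{1.6}$$

In [17] the result is stated for the sum

$$S_t(Q,X,N)=\sum_{Q/2<|q|^2\le Q}\ \sum_{V:\,\nu_V>0}X^{\nu_V}\Bigl|\sum_{N/4<|n|^2\le N}a_n|n|^{2it}c_V^\infty(n;\nu_V,0)\Bigr|^2,$$

where $V$ runs over the complementary series factors of the cuspidal part of $L^2(\Gamma_0(q)\backslash SL(2,\mathbb C))$.

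**Corollary (Watt [17, Theorem 9]).** *Suppose in addition that $\alpha$ is a smooth function on $\mathbb C$, is supported in $H/2\le|z|^2\le H$, and satisfies (1.5). Then*

$$S_t(Q,X,N)\ll_\varepsilon(\delta^{-1}+|t|)^{11}\left(\Bigl(1+\frac{X}{Q^2N^{-1}}\Bigr)^{\vartheta}Q+\Bigl(1+\frac X{H+K}\Bigr)^{\vartheta}N\right)Q^\varepsilon N^{1+\varepsilon}.$$

*The exponent $11$ may be replaced by $5$.*

**Proof.** Choosing an $SU(2)$-invariant unit vector $f$ in each $V$ gives a basis $\mathcal B_q$. The normalisations [17, (1.1.9), (1.1.21), (7.19)], compared with (1.2), give

$$|\rho_f(n)|^2=2\pi\nu_V^{-1}\sin(\pi\nu_V)\,|c_V^\infty(n;\nu_V,0)|^2,$$

the two sequences being proportional. The factor lies between $4\pi$ and $2\pi^2$. Since $a_n=0$ unless $N/4<|n|^2\le N$, it follows that $S_t(Q,X,N)\ll\mathcal S(a^t;Q,X)$. By symmetry we may suppose that $K\ge H$, and then $X/K\le2X/(H+K)$. ∎

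### §1.3. Notation and Conventions

Variables of summation are Gaussian integers, and levels and moduli are non-zero. In a sum over $(d)$ we take one generator of each non-zero ideal. The divisor and Möbius functions of $\mathfrak O$ are $\tau$ and $\mu$, and we use the bound $\tau(n)\ll_\varepsilon|n|^\varepsilon$ freely. The Kloosterman sum is

$$S(m,n;c)=\sum_{d\bmod c,\ (d,c)=1}\mathrm e\bigl[(md+nd^*)/c\bigr],\qquad dd^*\equiv1\bmod c.$$

For $N\ge1$, an *$N$-sequence* is a sequence $b$ supported in $N/4\le|n|^2\le N$. Its $\ell^2$-norm is $\|b\|$.

A *test function* is a smooth function $\psi:\mathbb R\to\mathbb C$ supported in $[0,1]$. We put $\|\psi\|_{(j)}=\max|\psi^{(j)}|$, which is non-decreasing in $j$. We fix a non-zero test function $\psi_0\ge0$, and let $\phi_0$ be the additive convolution $\psi_0*\psi_0'$.

The relation $A\lesssim B$ means that $A\ll_\varepsilon Z^\varepsilon B$ for every $\varepsilon>0$. Here $Z$ is the largest of $N$, $Q$ and $X$, unless it is specified otherwise. Implied constants may depend on those in the hypotheses, but never on $q$, $t$ or $\delta$.

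## §2. Upper and Lower Bounds for the Norm of a Poincaré Series

Let $b$ be an $N$-sequence, $\psi$ a test function and $X\ge1$. Put

$$F(z,r)=rA(z,r),\qquad A(z,r)=\sum_nb_n\,\psi\bigl(\log(|n|r\sqrt X)\bigr)\,\mathrm e[-nz].$$

This vanishes unless $1\le r\sqrt{NX}\le2e$. With $U=\{\pm\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right):m\in\mathfrak O\}$, the series

$$P_q(b,\psi)=P_q(b,\psi;X)=\sum_{\gamma\in U\backslash\Gamma_0(q)}F\circ\gamma$$

is therefore smooth and compactly supported on $\Gamma_0(q)\backslash\mathbb H$. We also put

$$E_q=(1+N|q|^{-2})\log(2N)$$

and

$$B_c(b,\tilde b;\phi)=\frac{\pi}{2|c|^2}\sum_{m,n}b_m\overline{\tilde b_n}\,S(m,n;c)\,\phi\Bigl(\log\frac{X|mn|}{|c|^2}\Bigr).$$

If $b$ and $\tilde b$ are $N$-sequences and $\phi$ is supported in $[0,2]$, then $B_c$ vanishes unless $NX/(4e^2)\le|c|^2\le NX$.

**Lemma 2.1.** *Let $b,\tilde b$ be $N$-sequences, let $\psi,\psi_1,\psi_2$ be test functions, and let $X\ge1$. Then*

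$$\|P_q(b,\psi)\|^2\ll XE_q\|b\|^2\|\psi\|_{(0)}^2\tag{2.1}$$

*and*

$$\langle P_q(b,\psi_1'),P_q(\tilde b,\psi_2)\rangle=\sum_{c:\,q\mid c}B_c(b,\tilde b;\psi_1*\overline{\psi_2})+O\bigl(E_q\log(2X)\,\|b\|\|\tilde b\|\,\|\psi_1\|_{(1)}\|\psi_2\|_{(0)}\bigr).\tag{2.2}$$

**Proof.** Consider $I=\langle P_q(b,\chi_1),P_q(\tilde b,\chi_2)\rangle$ for test functions $\chi_1,\chi_2$, normalised so that $\|b\|=\|\tilde b\|=\|\chi_j\|_{(0)}=1$. Let $F_j=rA_j$ be the corresponding functions on $\mathbb H$. Unfolding gives

$$I=\sum_{\gamma\in U\backslash\Gamma_0(q)}\int_{U\backslash\mathbb H}F_1\cdot\overline{F_2\circ\gamma}.$$

The two cosets with $c=0$ act by $z\mapsto\pm z$. They contribute $O(1)$, by the Cauchy–Schwarz inequality and Parseval's identity.

The other cosets correspond to bottom rows $\pm(c,d)$ with $q\mid c$ and $(c,d)=1$. Summing over $d$ in a residue class modulo $c$ extends the integral to all of $\mathbb H$. Modulo $U$, such a $\gamma$ sends $(w-d/c,r)$ to $(w'+d^*/c,r')$, where

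$$w'=-\frac{\overline w}{c^2(|w|^2+r^2)},\qquad r'=\frac{r}{|c|^2(|w|^2+r^2)}.$$

We take $r$, $r'$ and $\theta=\arg w$ as coordinates. The range is $rr'|c|^2\le1$, and the area element in $w$ is $r\,dr'\,d\theta/(2|c|^2r'^2)$. Hence

$$I=O(1)+\sum_{c:\,q\mid c}\frac1{4|c|^2}\iint_{rr'|c|^2\le1}\int_0^{2\pi}G(1)\,d\theta\,\frac{dr}r\,\frac{dr'}{r'},\tag{2.3}$$

where, for real $\lambda$,

$$G(\lambda)=\sum_{d\bmod c,\ (d,c)=1}A_1(\lambda w-d/c,\,r)\,\overline{A_2(\lambda w'+d^*/c,\,r')}.$$

On the support of the integrand, both $r\sqrt{NX}$ and $r'\sqrt{NX}$ lie in $[1,2e]$. Thus $|c|^2\le NX$, the region of integration has bounded measure, and $|w|,|w'|\ll1/|c|$.

For any $N$-sequence $\xi$, orthogonality gives

$$\sum_{d\bmod c}\Bigl|\sum_n\xi_n\mathrm e[nd/c]\Bigr|^2=|c|^2\sum_{m\equiv n\bmod c}\xi_m\overline{\xi_n}\ll(|c|^2+N)\|\xi\|^2.$$

Each differentiation in $\lambda$ multiplies the coefficients of $A_1$ or $A_2$ by $O(\sqrt N/|c|)$. By the Cauchy–Schwarz inequality, therefore,

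$$G(\lambda)\ll|c|^2+N,\qquad G''(\lambda)\ll N|c|^{-2}(|c|^2+N).\tag{2.4}$$

The first of these bounds gives $I\ll1+N|q|^{-2}(X+\log(2NX))$, which proves (2.1).

Replacing $\theta$ by $\theta+\pi$ changes the signs of $w$ and $w'$. In (2.3) we may therefore replace $G(1)$ by

$$\tfrac12\bigl(G(1)+G(-1)\bigr)=G(0)+O(N).$$

Here we used the first bound in (2.4) when $|c|^2\le N$, and the second otherwise. The terms $O(N)$ contribute $O(N|q|^{-2}\log(2NX))$ in total. Finally,

$$\iint_{rr'|c|^2\le1}G(0)\,\frac{dr}r\,\frac{dr'}{r'}=\sum_{m,n}b_m\overline{\tilde b_n}\,S(m,n;c)\iint_{v+v'\le\log(X|mn|/|c|^2)}\chi_1(v)\overline{\chi_2(v')}\,dv\,dv'.$$

Taking $\chi_1=\psi_1'$ and $\chi_2=\psi_2$, and integrating over $v$, we obtain (2.2). ∎

**Lemma 2.2.** *Let $b$ be an $N$-sequence, $\psi$ a test function and $X\ge1$. Then*

$$\sigma_q(b;X)\ll\|P_q(b,\psi_0')\|^2\tag{2.5}$$

*and*

$$\|P_q(b,\psi)\|^2\ll\|\psi\|_{(2)}^2\log^2(2X)\bigl(\sigma_q(b;X)+E_q\|b\|^2\bigr).\tag{2.6}$$

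**Proof.** For $s\ge0$, put $P(s)=P_q(b,\psi;e^{2s})$, so that $P'(s)=P_q(b,\psi';e^{2s})$. Unfolding shows that $P'(s)$ is orthogonal to the constants. For $f\in\mathcal B_q$ with $\nu_f=\nu$, unfolding and an integration by parts give

$$\langle P'(s),\overline f\,\rangle=\sum_nb_n\rho_f(n)\int_0^1\psi(v)\bigl(-xK_\nu'(x)\bigr)\,dv,\qquad x=2\pi e^{v-s}.$$

Uniformly for $1/2\le\kappa\le3/2$ and $0<x\le2\pi e$,

$$x^\kappa K_\kappa(x)=2^{\kappa-1}\int_0^\infty e^{-y-x^2/(4y)}y^{\kappa-1}\,dy\asymp1.$$

Hence

$$-xK_\nu'(x)=\tfrac x2\bigl(K_{1+\nu}(x)+K_{1-\nu}(x)\bigr)\asymp x^{-\nu}\asymp e^{\nu s}.$$

The functions $\overline f$ also form an orthonormal basis of $\mathcal E_q$. For $\psi=\psi_0$, Bessel's inequality now gives (2.5). For general $\psi$, the projection of $P'(s)$ on $\mathcal E_q$ has norm $O\bigl(\|\psi\|_{(0)}\sigma_q(b;e^{2s})^{1/2}\bigr)$.

It remains to treat the projection $V(s)$ of $P(s)$ on $\mathcal T_q$. Applying (1.1) to $F$, we find that

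$$P''=(\Delta+1)P+R,\qquad R(s)=4\pi^2e^{-2s}P_q(b,\tilde\psi;e^{2s}),\qquad\tilde\psi(v)=e^{2v}\psi(v).$$

Put $C=E_q^{1/2}\|b\|\|\psi\|_{(2)}$. By (2.1), we have $\|R(s)\|\ll e^{-s}C$, and each of $P(0)$, $P'(0)$, $P''(0)$ has norm $O(C)$.

Consider the energy

$$W(s)=\|V'(s)\|^2-\langle(\Delta+1)V(s),V(s)\rangle.$$

Since $-\Delta\ge1$ on $\mathcal T_q$, we have $W\ge\|V'\|^2$. Also

$$W(0)\le\|P'(0)\|^2+\|P''(0)-R(0)\|\,\|P(0)\|\ll C^2$$

and

$$W'=2\,\mathrm{Re}\langle R,V'\rangle\le2\|R\|\,W^{1/2}.$$

Consequently, for every $s\ge0$,

$$\|V'(s)\|\le W(0)^{1/2}+\int_0^\infty\|R(s')\|\,ds'\ll C.$$

We have shown that $\|P'(s)\|\ll\|\psi\|_{(0)}\sigma_q(b;X)^{1/2}+C$ for $0\le s\le\frac12\log X$. Integrating over this interval gives (2.6). ∎

We record two consequences. The case $X=1$ of (2.1) and (2.5) gives the only large sieve inequality that we need:

$$\sigma_q(b;1)\ll E_q\|b\|^2.\tag{2.7}$$

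The case $\psi_1=\psi_0$, $\psi_2=\psi_0'$ of (2.2) reads

$$\|P_q(b,\psi_0')\|^2=\sum_{c:\,q\mid c}B_c(b,b;\phi_0)+O\bigl(E_q\log(2X)\|b\|^2\bigr).\tag{2.8}$$

Note also that $\sum_{|q|^2\le Q}E_q\lesssim Q+N$.

## §3. Raising and Swapping the Level

**Lemma 3.1.** *Let $b$ be an $N$-sequence, $Q\ge1$ and $X>0$. Then*

$$\mathcal S(b;Q,X)\lesssim\sum_{2Q\le|q|^2\le8Q}\sigma_q(b;X).$$

**Proof.** Let $q\mid q'$ and $\iota=[\Gamma_0(q):\Gamma_0(q')]$. The index of $\Gamma_0(q)$ in $SL(2,\mathfrak O)$ is $|q|^2\prod_{(\varpi)\mid q}(1+|\varpi|^{-2})$, the product being over prime ideals. Hence $\iota\le|q'/q|^2\tau(q')$.

The functions $\iota^{-1/2}f$, for $f\in\mathcal B_q$, are orthonormal in $\mathcal E_{q'}$ and can be included in $\mathcal B_{q'}$. Therefore $\sigma_q(b;X)\le\iota\,\sigma_{q'}(b;X)$.

If $|q|^2\le Q$, then $q$ has $\gg Q/|q|^2$ multiples $q'$ with $2Q\le|q'|^2\le8Q$. Averaging over them gives $\sigma_q(b;X)\lesssim\sum_{q'}\sigma_{q'}(b;X)$. We sum over $q$ and apply the divisor bound. ∎

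**Lemma 3.2.** *Let $b$ be an $N$-sequence, $Q\ge1$, $X>0$ and $L=NX/Q$. Then*

$$\mathcal S(b;Q,X)\lesssim\sup_{u\in\mathbb R}\frac{\mathcal S(b^u;L,X)}{(1+|u|)^5}+(Q+L+N)\|b\|^2.\tag{3.1}$$

**Proof.** For $X\le1$ this follows from (2.7), so let $X>1$. Fix a smooth function $w\ge0$ that is supported in $[1,9]$ and equal to $1$ on $[2,8]$. By Lemma 3.1, (2.5) and (2.8),

$$\mathcal S(b;Q,X)\lesssim\Bigl|\sum_p\sum_qw(|q|^2/Q)\,B_{pq}(b,b;\phi_0)\Bigr|+(Q+N)\|b\|^2.$$

A non-zero term has $|q|^2\ge Q$ and $|pq|^2\le NX$, and so has $|p|^2\le L$.

By Fourier inversion, $w(y)=\int_{\mathbb R}\omega(u)y^{2iu}\,du$ for a fixed rapidly decreasing function $\omega$. The modulus of the double sum is therefore at most

$$\int_{\mathbb R}|\omega(u)|\sum_{|p|^2\le L}\Bigl|\sum_{c:\,p\mid c}|c|^{4iu}B_c(b,b;\phi_0)\Bigr|\,du.\tag{3.2}$$

Put $\psi_1(v)=e^{-2iuv}\psi_0(v)$ and $\psi_2(v)=e^{2iuv}\psi_0'(v)$. Then $(\psi_1*\overline{\psi_2})(x)=e^{-2iux}\phi_0(x)$, so that

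$$|c|^{4iu}B_c(b,b;\phi_0)=X^{2iu}B_c(b^u,b^{-u};\psi_1*\overline{\psi_2}).$$

By (2.2) at level $p$, the sum over $c$ in (3.2) is

$$\ll\|P_p(b^u,\psi_1')\|\,\|P_p(b^{-u},\psi_2)\|+(1+|u|)E_p\log(2X)\|b\|^2.$$

By (2.6), this is

$$\lesssim(1+|u|)^5\bigl(\sigma_p(b^u;X)+\sigma_p(b^{-u};X)+E_p\|b\|^2\bigr).$$

Summing over $p$, and using $\omega(u)\ll(1+|u|)^{-12}$, we obtain (3.1). ∎

## §4. A Bound for Levels of Small Modulus

We begin with a single smooth variable.

**Lemma 4.1.** *Let $N,D,Q,X\ge1$. Let $g$ be a smooth function supported in $N/2\le|z|^2\le N$, whose partial derivatives of each order $j\le3$ are $O\bigl((D/\sqrt N)^j\bigr)$. Then the sequence $g=(g(n))$ satisfies*

$$\mathcal S(g;Q,X)\lesssim D^5(Q+N+X)N.$$

**Proof.** By (2.5), (2.8) and the divisor bound,

$$\mathcal S(g;Q,X)\lesssim(Q+N)N+\sum_{|c|^2\asymp NX}|B_c(g,g;\phi_0)|.$$

We separate $m$ from $n$ by writing

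$$\phi_0\Bigl(\log\frac{X|mn|}{|c|^2}\Bigr)=\int\psi_0(\log|m|-v)\,\psi_0'\Bigl(\log\frac{X|n|}{|c|^2}+v\Bigr)\,dv.$$

This expresses $|c|^2B_c$ as an integral, over an interval of bounded length, of sums $\sum_{m,n}g_1(m)g_2(n)S(m,n;c)$ in which $g_1$ and $g_2$ satisfy the same hypotheses as $g$.

Let $\hat g_j(\zeta)=\int_{\mathbb C}g_j(z)\mathrm e[-\zeta z]\,dx\,dy$. Opening the Kloosterman sum and applying Poisson summation gives

$$\sum_{m,n}g_1(m)g_2(n)S(m,n;c)=\sum_{\xi\eta\equiv1\bmod c}\hat g_1(\xi/c)\,\hat g_2(\eta/c).$$

Three integrations by parts show that $\hat g_j(\xi/c)\ll N\,\Omega(\xi)$, where

$$\Omega(\xi)=\bigl(1+|\xi|/(D\sqrt X)\bigr)^{-3}.$$

We now sum over $c$ first. Each of the four pairs with $\xi\eta=1$ occurs for $O(NX)$ moduli. Any other pair occurs for $O(\tau(\xi\eta-1))$ moduli. Thus, for $0<\varepsilon\le1/2$,

$$\sum_c|B_c|\ll_\varepsilon\frac{N^2}{NX}\Bigl(NX+\Bigl(\sum_\xi(1+|\xi|)^\varepsilon\,\Omega(\xi)\Bigr)^2\Bigr)\ll N^2+\frac NX\,(D^2X)^{2+\varepsilon}.$$

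The lemma follows. ∎

For the rest of this section we assume the hypotheses of Theorem 1, and take $Z=N$ in the notation $\lesssim$. For a linear functional $\ell$ on $\mathcal E_q$, put

$$\|\ell\|^2=\sum_{f\in\mathcal B_q}K^{\nu_f}|\ell(f)|^2.$$

The functional $\ell_b(f)=\sum_nb_n\rho_f(n)$ then has $\|\ell_b\|^2=\sigma_q(b;K)$. The next lemma does the work of the Ramanujan bound on average.

**Lemma 4.2.** *Let $b_n\ll1$ be supported in $0<|n|^2\le K$, and let $1\le x\le H$. Let $\Lambda=\sum_h\gamma_hT_h$, where $\gamma_h\ll1$, and $\gamma_h=0$ unless $0<|h|^2\le x$ and $(h,q)=1$. Then*

$$\|\ell_b\circ\Lambda\|\lesssim x\,(1+\|\ell_b\|).$$

**Proof.** By (1.3), for any finitely supported sequence $\xi$ we have $\ell_\xi\circ\Lambda=\ell_{\xi'}$, where

$$\xi'_n=\sum_{hk=n}\sum_{(d)}\gamma_{dh}\,\xi_{dk}.$$

The inner sum has $O(x/|h|^2)$ non-zero terms. So if $|\xi_n|\le A|n|^{-2}$ for all $n$, then $\xi_n'\ll\tau(n)\,xA|n|^{-2}$.

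Fix $j\in\mathbb N$, and apply this $j$ times, starting from $b_n\ll K|n|^{-2}$. We find that $\ell_b\circ\Lambda^j$ has coefficients $O_{j,\varepsilon}(N^\varepsilon x^jK|n|^{-2})$, supported in $0<|n|^2\le x^jK$.

Divide these coefficients into dyadic blocks $M/2<|n|^2\le M$. By (2.7), with $M$ in place of $N$, each block gives a functional of norm

$$\ll_{j,\varepsilon}K^{\vartheta/2}\,(M\log2M)^{1/2}\cdot N^\varepsilon x^jKM^{-1/2}.$$

There are $O_j(\log2N)$ blocks, and so $\|\ell_b\circ\Lambda^j\|\ll_jN^2x^j$.

We may choose $\mathcal B_q$ to consist of eigenfunctions of the $T_h$ with $(h,q)=1$, and hence of $\Lambda$. Hölder's inequality then gives

$$\|\ell_b\circ\Lambda\|\le\|\ell_b\|^{1-1/j}\,\|\ell_b\circ\Lambda^j\|^{1/j}\ll_jN^{2/j}x\,(1+\|\ell_b\|).$$

Since $j$ is arbitrary, this proves the lemma. ∎

**Lemma 4.3.** *For $t\in\mathbb R$,*

$$\mathcal S(a^t;K,K)\lesssim(\delta^{-1}+|t|)^5N^2.$$

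**Proof.** Put $D=\delta^{-1}+|t|$, and absorb the factors $|h|^{2it}$ and $|k|^{2it}$ into $\alpha$ and $\beta$. For $0<|d|^2\le K$, the function $\beta_d(z)=\beta(dz)$ then satisfies the hypotheses of Lemma 4.1, with $K/|d|^2$ in place of $N$. Hence

$$\mathcal S(\beta_d;K,K)\lesssim D^5K^2.\tag{4.1}$$

Let $|q|^2\le K$. For $m\mid q^\infty$ and $(h,q)=1$, Möbius inversion of (1.3), combined with (1.4), gives

$$\rho_f(mhk)=\sum_{(d)\mid(h,k)}\mu(d)\,\rho_{T_{h/d}T_mf}(k/d).$$

Writing the argument of $\alpha$ in the form $mh$, we deduce that

$$\ell_{a^t}=\sum_{(m)\mid q^\infty}\ \sum_{(d):\,(d,q)=1}\mu(d)\;\ell_{\beta_d}\circ\Lambda_{dm}\circ T_m,\qquad\Lambda_{dm}=\sum_{(h,q)=1}\alpha(dmh)\,T_h.$$

Only terms with $|dm|^2\le H$ and $|d|^2\le K$ can be non-zero. By (1.4) and Lemma 4.2, such a term has norm

$$\lesssim|m|\cdot\frac{H}{|dm|^2}\,\bigl(1+\|\ell_{\beta_d}\|\bigr).$$

Since $\sum_{(m)\mid q^\infty}|m|^{-1}=\prod_{(\varpi)\mid q}(1-|\varpi|^{-1})^{-1}\lesssim1$, it follows that

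$$\sigma_q(a^t;K)^{1/2}\lesssim H\sum_{0<|d|^2\le K}|d|^{-2}\bigl(1+\sigma_q(\beta_d;K)^{1/2}\bigr).$$

Minkowski's inequality over the levels $|q|^2\le K$, followed by (4.1), gives $\mathcal S(a^t;K,K)^{1/2}\lesssim D^{5/2}HK$. ∎

## §5. The Proof of Theorem 1

For $Q,X>0$, put

$$M(Q,X)=\sup_{t\in\mathbb R}\frac{\mathcal S(a^t;Q,X)}{(\delta^{-1}+|t|)^5N}.$$

This is finite, and non-decreasing in $Q$. Since $0<\nu_f\le\vartheta$,

$$M(Q,X)\le\max\{1,X/Y\}^\vartheta\,M(Q,Y)\qquad(Y>0).\tag{5.1}$$

We have $\|a\|^2\lesssim N$ and $\delta^{-1}+|t+u|\le(\delta^{-1}+|t|)(1+|u|)$. Lemma 3.2 therefore gives

$$M(Q,X)\lesssim M(L,X)+Q+L+N\qquad(Q\ge1,\ L=NX/Q).\tag{5.2}$$

Take $Q=N$ and $X=K$ here, so that $L=K$. By Lemma 4.3,

$$M(N,K)\lesssim M(K,K)+N\lesssim N.\tag{5.3}$$

Now let $Q_0\ge1$ and $J\in\mathbb N$, and put $\lambda=Q_0^{1/J}$. From here on we take $Z=Q_0N$ in the notation $\lesssim$, and allow the constants to depend on $J$. We show by induction on $j=0,1,\dots,J$ that

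$$M(Q,X)\lesssim\lambda^\vartheta\Bigl(1+\frac{NX}{Q^2}\Bigr)^\vartheta Q+\Bigl(1+\frac XK\Bigr)^\vartheta N\qquad(0<Q\le N\lambda^j,\ X>0).\tag{5.4}$$

For $Q\le N$, and in particular for $j=0$, this follows from (5.1) and (5.3). Suppose then that $j\ge1$ and $N<Q\le N\lambda^j$. Put

$$Y=\min\Bigl\{X,\ \frac{Q^2}{\lambda N}\Bigr\},\qquad L=\frac{NY}Q\le\frac Q\lambda\le N\lambda^{j-1}.$$

Both $Q$ and $Y$ are at most $Z^2$, and $NY/L^2=Q/L\ge\lambda\ge1$. By (5.2) and the induction hypothesis,

$$M(Q,Y)\lesssim\lambda^\vartheta(Q/L)^\vartheta L+(1+Y/K)^\vartheta N+Q.$$

The first term is at most $(Q/L)^{2\vartheta}L$, which is at most $Q$ because $\vartheta\le1/2$. Since $N<Q$, we obtain

$$M(Q,Y)\lesssim Q+(Y/K)^\vartheta N.$$

By (5.1), it follows that

$$M(Q,X)\lesssim(X/Y)^\vartheta Q+(X/K)^\vartheta N.$$

As $X/Y\le\lambda(1+NX/Q^2)$, this proves (5.4).

Finally, take $j=J$ and $Q=Q_0$, with $J=\lceil1/\varepsilon\rceil$. Then $\lambda^\vartheta\le Q_0^{\varepsilon/2}$, and (5.4) gives (1.6). ∎

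**Remark.** The case $H=1$ of Theorem 1 contains [17, Theorem 8]. For an arbitrary $N$-sequence $b$, one may run the same induction on $\sup_t\mathcal S(b^t;Q,X)/\|b\|^2$, with $K=1$ and with (2.7) in place of (5.3). This gives [17, Theorem 5].
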